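# Diameter perfect codes in the Johnson scheme are Steiner systems or their complements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etzion conjectured that the only binary constant-weight codes attaining Delsarte's code–anticode bound are Steiner systems and their complements. The special case in which the anticode is a ball is Delsarte's 1973 conjecture on perfect codes, proved in 2026 by Etzion, Zhang and Zhong. We settle all other cases, which completes the proof of Etzion's conjecture. One step, a Lloyd-type theorem, is proved with thin modules and split vectors as in Tanaka's proof of the Assmus–Mattson theorem, applied to a shadow of the code.

## 1. Introduction

Let $J(n,w)$ be the set of $w$-subsets of an $n$-set, with distance $|X\setminus X'|$. Let $C\subseteq J(n,w)$ have at least two words, with pairwise distances at least $\delta\ge1$. Let $\mathcal A\subseteq J(n,w)$ have diameter less than $\delta$. Delsarte [3] proved that
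$$|C|\,|\mathcal A|\le\binom nw .$$
Following Ahlswede, Aydinian and Khachatrian [1], we call $C$ *diameter perfect* if equality holds for some $\mathcal A$.

A Steiner system $S(t,w,n)$ is a family of $w$-sets covering every $t$-set exactly once. It is diameter perfect, with $\delta=w-t+1$. So is its complement, obtained by complementing every block. Etzion [5, Conjecture 1] conjectured that there are no other examples.

**Theorem 1.** *If $C$ is diameter perfect, then $C$ is an $S(w-\delta+1,w,n)$, or its complement is an $S(n-w-\delta+1,n-w,n)$.*

Put $t=w-\delta+1$. For $0\le i<\delta$ and a set $M$ of size $t+2i$, let
$$\mathcal F_i(M)=\{X\in J(n,w):|M\setminus X|\le i\},\qquad f_i=|\mathcal F_i(M)|.$$
These families have diameter less than $\delta$. The complete intersection theorem [2] says that $\max_i f_i$ is the largest size of any family with diameter less than $\delta$. So a diameter perfect code satisfies $|C|f_r=\binom nw$ for some $r$. We then say that $C$ has *type* $(r,s)$, where $s=\delta-1-r$.

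Each $\mathcal F_i(M)$ contains at most one codeword, and the average number over $M$ is $|C|f_i/\binom nw$. Hence type $(r,s)$ means:

> **(P)** Every set $M$ of size $w+r-s$ satisfies $|M\setminus X|\le r$ for exactly one $X\in C$, called *the codeword of $M$*.

Complementation exchanges $r$ and $s$. Type $(0,s)$ means a Steiner system, and type $(e,e)$ means an $e$-perfect code.

**Previous results.** The case $r=s$ is Delsarte's conjecture. After partial results including [4, 6, 8, 11], it was proved in September 2026.

**Theorem A** (Etzion–Zhang–Zhong [7]; see also Zhang–Zhong [15]). *If $e\ge1$, an $e$-perfect code in $J(n,w)$ with at least two words is a complementary pair, and $n=2w=4e+2$.*

Such a pair is an $S(1,w,2w)$. For $r\ne s$, necessary conditions were known, in particular the existence of embedded Steiner systems [1]. To my knowledge the classification was open. It covers every even $\delta$, and it is not simply a nonexistence statement, since $S(5,8,24)$ has both type $(0,3)$ and type $(1,2)$.

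**The new result.**

**Theorem 2.** *A code of type $(r,s)$ with $r<s$ is a Steiner system $S(w-r-s,w,n)$.*

Theorem 1 follows from Theorem 2, complementation and Theorem A. The proof of Theorem 2 does not use Theorem A and needs no computer search. As an application, Section 8 shows that the Odd graphs have no nontrivial perfect codes of radius at least 2.

**Method and credit.** Tanaka's proof of the Assmus–Mattson theorem [14, Theorems 3.2 and 5.2, Lemma 5.1, Example 5.4] rests on two ideas.

1. The adjacency operator moves one shell at a time. Inside a thin module, shells can therefore be traded against the eigenspaces visible in that module.
2. The indicator vectors of "all sets containing $T$" are split vectors, on which the operator acts bidiagonally.

Our proof of Proposition 4, a Lloyd-type theorem, applies both ideas to the shadow of $C$ on the sets of size $w+r-s$, where the top $s-r$ eigenspaces are invisible. The Lloyd polynomial bounds $s-r$ by an absolute constant. Counting with (P) modulo a prime then gives an obstruction, Lemma 6, which has no counterpart when $r=s$.

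Section 7 adapts the strategy used for perfect codes by Gordon [8] and by Etzion, Zhang and Zhong [7, 15]: squarefreeness, prime powers in a short interval, and linear forms in logarithms.

Besides Fisher's inequality and the theorems of Lucas and Kummer, we use two estimates. All logarithms are natural.

**(L)** (Laurent [10, Corollary 2].) Let $p\ne p'$ be primes and $\alpha,\alpha'$ positive integers. Put $l=\max(1,\log p)$ and $l'=\max(1,\log p')$. Then
$$\log|\alpha\log p-\alpha'\log p'|\ge-25.2\,ll'\max\{\log(\alpha/l'+\alpha'/l)+0.38,\ 10\}^2 .$$

**(RS)** (Rosser–Schoenfeld [12, Theorem 5].) For $y\ge286$,
$$\sum_{p\le y}1/p<\log\log y+0.2615+1/(2\log^2y).$$

## 2. Set-up and local designs

Let $C$ have type $(r,s)$ with $r<s$, and take $r$ as small as possible. If $r=0$, Theorem 2 holds. **In Sections 2–7 we assume $r\ge1$ and derive a contradiction.** Thus $f_{r-1}<f_r$ and $f_{r+1}\le f_r$.

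Put
$$v=n-w,\quad d=s-r,\quad m=w-d,\quad m'=n-m=v+d,\quad a=w-\delta,\quad b=v-\delta,$$
$$\Phi=f_r=\sum_{i=0}^r\binom mi\binom{m'}{d+i}.$$

Compare $\mathcal F_{i-1}(M)$ with $\mathcal F_i(M')$, where $M'$ is $M$ with two points added. With $k=\delta-i$, counting the two set differences gives
$$f_i-f_{i-1}=\binom{a+2i-1}{i-1}\binom{b+2k-1}{k-1}\Big(\frac ai-\frac bk\Big).\tag{1}$$
Hence $rb<(s+1)a$ and $sa\le(r+1)b$. In particular $b\ge a>0$, so $v\ge w>m$.

Our main parameters are $A=a+r$, $B=b+s+1$ and $z=B/A>1$. They satisfy
$$w=A+s+1,\qquad v=B+r,\qquad m=A+r+1,\qquad m'=B+s,$$
$$rB<(s+1)A,\qquad sA+\delta\le(r+1)B.\tag{2}$$
We also put $c=m'-m=B-A+d-1$, so that $c\ge2d$.

The next lemma uses standard arguments from [1, 4, 6].

**Lemma 3.** *There exist Steiner systems $S(r+1,\delta,v)$, $S(s+1,\delta,w)$ and $S(2,s+2,m'+2)$. If $sa<(r+1)b$, there is also an $S(2,r+2,m+2)$.*

*Proof.* Fix $X\in C$ and an $(s+1)$-set $D\subseteq X$. For an $(r+1)$-set $E$ outside $X$, let $X'$ be the codeword of $M=(X\setminus D)\cup E$. Then $X'\neq X$, and
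$$\delta\le|X\setminus X'|\le|D|+|M\setminus X'|\le\delta .$$
So $X'$ is at distance $\delta$ from $X$, misses $D$ and contains $E$. Conversely, a codeword with these three properties is the codeword of $M$. The sets $X'\setminus X$ therefore form an $S(r+1,\delta,v)$.

Since $f_{r-1}<f_r$, averaging gives an $(m-2)$-set $T$ with $|T\setminus X|\ge r$ for all $X\in C$. Apply (P) to the $m$-sets containing $T$. It shows that the sets $X\setminus T$ with $|T\setminus X|=r$ form an $S(2,s+2,m'+2)$.

The other two systems are obtained by complementation. ∎

Counting blocks in derived systems gives
$$\frac{B(B+1)\cdots(B+k-1)}{(s+1)\cdots(s+k)}\in\mathbb Z\ \ (k\le r+1),\qquad
\frac{(A+1)\cdots(A+k)}{(r+1)\cdots(r+k)}\in\mathbb Z\ \ (k\le s+1).\tag{3}$$
Thus $s+1\mid B$ and $s+2\mid B(B+1)$. The system $S(2,s+2,B+s+2)$ gives $s+2\mid B(B-1)$, so $s+2\mid2B$. If $4\mid s+2$, then $B$ is even, and $s+2\mid B(B+1)$ improves this to $s+2\mid B$. Fisher's inequality for the derived $S(2,s+2,B+1)$ gives $B\ge(s+1)(s+2)$. Therefore
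$$B=u\,\frac{(s+1)(s+2)}2,\qquad u\in\mathbb Z,\quad u\ge2,\quad u\text{ is even unless }4\mid s.\tag{4}$$

## 3. The thin module of the shadow

Let $\Omega$ be the Laplacian of the Johnson graph on $m$-sets. Its eigenvalues $\mu_j=j(n+1-j)$, $0\le j\le m$, increase with $j$. Let $V_j$ be the eigenspaces, so that $V_0$ consists of the constants.

For $0\le i\le r$, let $\Gamma_i$ consist of the $m$-sets $M$ whose codeword $X$ has $|M\setminus X|=i$. Let $\gamma_i$ be its indicator vector. Thus $\Gamma_0$ is the shadow of $C$.

Adjacent $m$-sets have the same codeword unless both lie in $\Gamma_r$. So a member of $\Gamma_i$ has $\kappa_i=i(d+i)$ neighbours in $\Gamma_{i-1}$ and $\beta_i$ neighbours in $\Gamma_{i+1}$, where $\beta_i=(m-i)(v-i)$ for $i<r$ and $\beta_r=0$. Its other neighbours lie in $\Gamma_i$. Hence $W=\langle\gamma_0,\dots,\gamma_r\rangle$ is a thin module for the algebra generated by $\Omega$ and the projections onto the shells $\Gamma_i$.

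Write $(y)_k=y(y+1)\cdots(y+k-1)$, and define
$$P(\mu)=\sum_{k=0}^r(-1)^{r-k}\binom{m-k-1}{r-k}\frac{\prod_{l=0}^{k-1}(\mu_{m-l}-\mu)}{k!\,(d+1)_k}.$$

**Proposition 4.** *The zeros of $P$ are $\mu_{j_1},\dots,\mu_{j_r}$ for some integers $1\le j_1<\dots<j_r\le m$. Put*
$$N_i=n+1-j_i,\qquad x=m-j_1,\qquad K=d+1+x,\qquad N=N_1=v+K .$$
*Then*
$$r!\,(d+1)_r\,\Phi=\binom{m'}d\prod_{i=1}^rj_iN_i,\tag{5}$$
$$\Phi\ \Big|\ \binom{v+k}k\qquad(K\le k\le w),\tag{6}$$
$$x(x+c+1)<4rB.\tag{7}$$

*Proof.* For a set $T$ of size $\tau\le m$, let $\varepsilon_T$ be the indicator vector of the $m$-sets containing $T$. Evaluating both sides at an $m$-set verifies the split relation
$$(\mu_\tau-\Omega)\varepsilon_T=(m-\tau+1)\sum_{T'\subset T,\ |T'|=\tau-1}\varepsilon_{T'} .$$
In particular $\varepsilon_T\in V_0+\dots+V_\tau$.

Put $\psi_k=\sum_{X\in C}\sum_{T\subseteq X,\,|T|=m-k}\varepsilon_T$. Then $\psi_0=\gamma_0$, and
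$$(\mu_{m-k}-\Omega)\psi_k=(k+1)(d+k+1)\psi_{k+1}.$$
For $k\le r$ we have $\psi_k=\sum_{i\le k}\binom{m-i}{m-k}\gamma_i$. The inclusion–exclusion formula for the event $|M\cap X|\ge m-r$ now gives
$$\mathbf 1=\sum_{k=0}^r(-1)^{r-k}\binom{m-k-1}{r-k}\psi_k=P(\Omega)\gamma_0 .$$

The vectors $\gamma_0,\Omega\gamma_0,\dots,\Omega^r\gamma_0$ are independent, because each reaches one further shell. So $\gamma_0$ has nonzero components in at least $r+1$ eigenspaces. Each such $V_j$ with $j\ge1$ has $P(\mu_j)=0$, and $P$ has degree $r$. Hence there are exactly $r$ such indices $j_i$, and
$$P(\mu)=\frac{\prod_i(\mu_{j_i}-\mu)}{r!\,(d+1)_r}.$$
The mean of $\gamma_0$ is $|C|\binom wd/\binom nm=\binom{m'}d/\Phi$. It also equals $1/P(0)$. This proves (5).

If $\tau<j_1$, then $\langle\gamma_0,\varepsilon_T\rangle$ depends only on $\tau$. It equals $\binom{w-\tau}{d}$ times the number of codewords containing $T$. That number therefore equals its average $\binom{n-\tau}{w-\tau}/\Phi$. Taking $k=w-\tau$ proves (6).

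For (7), take an eigenvector $\sum\varphi_i\gamma_i\in W$ for $\mu_{j_1}$. The differences $\Delta_i=\varphi_i-\varphi_{i+1}$, $0\le i<r$, are not all zero, and
$$\mu_{j_1}\Delta_i=(\beta_i+\kappa_{i+1})\Delta_i-\kappa_i\Delta_{i-1}-\beta_{i+1}\Delta_{i+1}.$$
Put $\xi_i=(d+i+1)(m-i-1)$ and $\eta_i=i(v-i)$. Then $\mu_m-\beta_i-\kappa_{i+1}=\xi_i+\eta_i$ for $i<r$, and $\beta_{i+1}\kappa_{i+1}=\xi_i\eta_{i+1}$ for $i<r-1$. Hence $\mu_m-\mu_{j_1}=x(x+c+1)$ is an eigenvalue of the $r\times r$ tridiagonal matrix with rows $(\eta_i,\ \xi_i+\eta_i,\ \xi_i)$.

By (2) and (4) we have $A>s$, so $\xi_i$ and $\eta_i$ increase for $i<r$. The row-sum bound and (2) give
$$x(x+c+1)\le2s(A+1)+2(r-1)(B+1)\le2(r+1)(B-1)+2(r-1)(B+1)<4rB.\qquad∎$$

**Proposition 5.** *We have $j_r\le m-2$, and*
$$\frac s{r+1}<z<\frac{s+2}{r+1}=1+\frac{d+1}{r+1},\qquad A>\frac{u(r+1)(s+1)}2.\tag{8}$$
*If $2\le r\le5$, then $s\le16$. If $r\ge6$, then $d\le7$. If $(r,s)=(2,11)$, then $z<4$.*

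*Proof.* Since $\mu_{m-l}-\mu_{m-y}=(y-l)(y+l+c+1)$, we have
$$R(y):=(-1)^rP(\mu_{m-y})=\sum_{k=0}^r(-1)^k\binom{m-k-1}{r-k}\binom yk\frac{(y+c+1)_k}{(d+1)_k}.\tag{9}$$
Here $R(0)>0$. Also $R(1)$ is a positive multiple of $(d+1)(m-1)-r(c+2)=(s+1)A-rB>0$. Thus all $j_i\le m-2$, and the factorization of $P$ gives $R(2)\ge0$.

Now $R(2)$ is a positive multiple of
$$(d+1)(d+2)(m-1)(m-2)-2r(d+2)(c+3)(m-2)+r(r-1)(c+3)(c+4),$$
which equals
$$r(r-1)B(B+1)-2r(s+1)AB+(s+1)(s+2)A(A-1).$$
By (2), $r(r-1)B<(s+1)(s+2)A$. Therefore
$$g(z)>0,\qquad\text{where }g(y)=r(r-1)y^2-2r(s+1)y+(s+1)(s+2).$$
The function $g$ decreases on $[0,(s+1)/r]$, and $s/(r+1)<z<(s+1)/r$ by (2). Moreover
$$g\Big(\frac{s+2}{r+1}\Big)=-\frac{(r-1)(d+1)(s+2)}{(r+1)^2}\le0 .$$
With (4), this proves (8).

We also get $g(s/(r+1))>0$, that is,
$$(r-1)s^2-(r+1)(r+3)s-2(r+1)^2<0 .$$
For $r\ge2$ the left side has exactly one positive zero in $s$. It is positive at $s=17$ for $2\le r\le5$, and it equals $(r-6)(r+15)$ at $s=r+8$. This gives the bounds on $s$ and $d$. Finally, $g(4)=-4$ when $(r,s)=(2,11)$. ∎

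## 4. A prime-power obstruction

**Lemma 6.** *No prime power $q$ with $s<q\le m+1$ divides any of $v+1,\dots,v+d=m'$.*

*Proof.* Let $q$ be a power of $p$, and suppose that $q\mid m'-e$ with $0\le e<d$. Put $k=q-1-e$, so that $0\le k\le m$. Fix a set $T$ of size $m-k$.

Since $m'+k\equiv-1\pmod q$, Lucas' theorem shows that $p$ does not divide $\binom{m'+k}k$. This is the number of $m$-sets containing $T$.

Now count these sets by their codewords. A codeword $X$ with $|T\setminus X|=i\le r$ has $|X\setminus T|=d+k+i$. It is the codeword of
$$\sum_{l=0}^{r-i}\binom{q+(d-1-e+i)}{q-1-e-l}\binom{v-i}l$$
of them. Since $d+i+l\le s<q$, we have $0\le d-1-e+i<q-1-e-l<q$. By Lucas' theorem every term is divisible by $p$, a contradiction. ∎

Put $h=\lceil z\rceil\ge2$ and $L_s=\operatorname{lcm}(1,\dots,s)$.

**Corollary 7.** *Suppose that, for every prime $p\mid h$, the least power of $p$ exceeding $s$ is at most $m+1$. Then every multiple $y$ of $h$ in $(v,m']$ divides $L_s$.*

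*Proof.* Otherwise there is a prime $p$ whose least power $q>s$ divides $y$. If $p\mid h$, then $q\le m+1$ by hypothesis. If $p\nmid h$, then $q\le y/h\le(B+s)/z<A+r+1=m$, by (8). Both cases contradict Lemma 6. ∎

Such a multiple $y$ exists whenever $h\le d$, and it satisfies $B<y\le B+s$.

## 5. Eliminating the small types

### 5.1. The case $r=1$

Write $j=j_1$. We have $x\ge2$, and the equation $R(x)=0$ reads
$$xB=(s+x)(j-1),\qquad\text{where } j-1=A+1-x<A.$$

Suppose that $x=2$. Then $j-1=u(s+1)$, $K=d+3$ and $N=B+s+3$. By (5) and (6), the number
$$\frac1\Phi\binom NK=\frac{(N-1)(N-2)}{j(s+1)(s+2)}=\frac{(j+1)\big((s+2)j+s\big)}{4j(s+1)}$$
is an integer. This forces $j\mid s$, whereas $j>s$.

So $x\ge3$. Then $s/2<z<1+s/3$, and hence $s\le5$.

If $s=2$, then $12\mid B$ and $z<2$. So $m'/2=B/2+1$ is odd and lies in $[3,m+1]$. Any of its prime factors contradicts Lemma 6.

If $s\in\{3,4,5\}$, then $h\le\min(d,3)$ and $m+1\ge9$. Corollary 7 gives a divisor of $L_s$ in $(B,B+s]$. But $L_s=6,12,60$ respectively, while $B\ge20$, and $42\mid B$ when $s=5$. This is impossible.

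**From now on $r\ge2$.**

### 5.2. A lower bound for $u$

If $u$ is even, then $B\equiv u\pmod{s+3}$. The same holds if $u$ is odd, since then $s+3$ is odd. So (3) with $k=3$ gives
$$s+3\ \Big|\ \tfrac12u(u+1)(u+2).\tag{10}$$
By (4) and (10), $u<4$ is possible only for $(s,u)=(3,2),(9,2),(12,3)$. In the last two cases $m'=119=7\cdot17$ and $m'=285=15\cdot19$. Both contradict Lemma 6, because $m>3(s+1)$ by (8). Hence
$$u\ge4\quad\text{and}\quad m>6(s+1)\qquad\text{whenever }s\ge4.\tag{11}$$

### 5.3. The case $d\ge2$, $s\le16$

By (8), $h\le\min(d,6)$. By (11), Corollary 7 applies. So $L_s$ has a divisor $y\in(B,B+s]$.

For $s\le6$ this is impossible, since $L_s\le60\le B$.

For $7\le s\le10$, use (4), (11) and the following table. None of the residues lies in $[1,s]$, so these cases are impossible too.

| $s$ | $B$ is a multiple of | $B\ge$ | larger divisors of $L_s$ (residues modulo column 2) |
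|---|---|---|---|
| 7 | 72 | 144 | 210 (66), 420 (60) |
| 8 | 45 | 180 | 210 (30), 280 (10), 420 (15), 840 (30) |
| 9 | 110 | 220 | 252 (32), 280 (60), 315 (95), 360 (30), 420 (90), 504 (64), 630 (80), 840 (70), 1260 (50), 2520 (100) |
| 10 | 132 | 264 | 280 (16), 315 (51), 360 (96), 420 (24), 504 (108), 630 (102), 840 (48), 1260 (72), 2520 (12) |

Now let $11\le s\le16$ and $d\ge4$. Since $r\ge\max(2,11-d)$, (8) gives $z<\lfloor d/2\rfloor$ except when $(r,s)=(2,11)$. In that case Proposition 5 gives the same bound.

So $2h\le d$, and $(v,m']$ contains two multiples $y,\ y+h$ of $h$. Both divide $L_s$, so
$$B^2<y(y+h)\le6L_s .$$
We have $L_{11}=L_{12}=27720$, $L_{13}=L_{14}=L_{15}=360360$ and $L_{16}=720720$. For $s=11,\dots,16$ this gives $u\le5,4,14,12,10,13$ respectively. Conditions (4), (10) and (11) leave three cases:

- $(s,u)=(12,4)$, where $m'=376=8\cdot47$;
- $(s,u)=(13,14)$, where $m'-1=1482=78\cdot19$;
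- $(s,u)=(15,8)$, where $m'-1=1102=58\cdot19$.

Each contradicts Lemma 6.

Together with Proposition 5, this leaves only the following ranges:
$$d=1,\ r\ge2;\qquad 2\le d\le3,\ r\ge8;\qquad 4\le d\le7,\ r\ge10.\tag{12}$$

## 6. Two facts about $d=1$

In this section $d=1$. The condition $sa<(r+1)b$ in Lemma 3 then means $v>w$. The use of a Pell equation in the next lemma has a precedent in [13].

**Lemma 8.** *If $r=2$, then $n$ and $m'$ are odd, and $B\ge80$.*

*Proof.* We have $20\mid B$ by (4). By (3), $3\mid A+1$ and $4\mid(A+1)(A+2)$. With $\lambda=y(y+c+1)$, formula (9) becomes
$$12R(y)=\lambda^2-\big(c+2+6(m-2)\big)\lambda+6(m-1)(m-2).$$
This quadratic in $\lambda$ has integer zeros, so its discriminant is a square.

Suppose that $v=w$. Then $c=2$ and $m-1=A+2=B$. Hence $B\equiv10\pmod{15}$, and $3B^2+1$ is a square. The nonnegative solutions of this Pell condition are $B_0=0$, $B_1=1$, $B_{k+1}=4B_k-B_{k-1}$. Modulo 15 they repeat $0,1,4,0,11,14$, a contradiction.

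So $v>w$, and the system $S(2,4,m+2)$ gives $4\mid A(A+1)$. Thus $A\equiv11\pmod{12}$. Now $m=A+3$ is even and $m'=B+3$ is odd, so $n$ is odd.

We also have $3B/5<A<B-2$. This excludes $B=20$. For $B=40$ it forces $A=35$, and the discriminant is then $17761$, strictly between $133^2$ and $134^2$. For $B=60$ we have $7\mid m'$, contradicting Lemma 6. ∎

**Lemma 9.** *Some prime $p_0\le r+3$ divides $\Phi$.*

*Proof.* Let $q\ge3$ be a power of a prime $p$, with $q\mid r+2$. By (3), $m'\equiv-1\pmod q$, and the residue $m_0$ of $m$ modulo $q$ is $q-2$ or $q-3$.

We claim that $p\mid\Phi$ if $m_0\ge1$. In $\Phi=\sum_{i\le r}\binom mi\binom{m'}{i+1}$, write $i=i_0+qi_1$ with $0\le i_0<q$. By Lucas' theorem the term vanishes modulo $p$ unless $i_0\le m_0$. In that case it is congruent to
$$(-1)^{i_0+1}\binom{m_0}{i_0}\binom{\lfloor m/q\rfloor}{i_1}\binom{\lfloor m'/q\rfloor}{i_1}.$$
Since $r\equiv q-2\pmod q$, all $i_0\le m_0$ occur for each $i_1$. The sum over $i_0$ is zero, which proves the claim.

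If $r\ne4$, we can choose $q\ge4$, and then $m_0\ge1$.

If $r=4$ and $v>w$, take $q=3$. The system $S(2,6,m+2)$ gives $3\nmid m$, so $m_0=1$.

If $r=4$ and $v=w$, then $7\mid B$, so $m'\equiv5$ and $m\equiv3\pmod7$. Hence $\Phi\equiv\sum_i\binom3i\binom5{i+1}=70\equiv0\pmod 7$. ∎

## 7. The remaining ranges

Assume (12). Let $H$ be the largest divisor of $\Phi$ whose prime factors are all at most $w$. We derive incompatible upper and lower bounds for $H$.

### 7.1. Sizes

We first check that
$$B\ge\max\{80,\ 20s,\ 2(s+1)(s+2)\}.\tag{13}$$
For $s=3$ this is Lemma 8, and for $s\ge7$ it follows from (11). For $s=4,5,6$, condition (10) excludes $u=4$. The value $u=5$ is excluded by (4) when $s=5,6$, and by (3) with $k=4$ when $s=4$. So $u\ge6$ in these cases, which suffices.

Put $Y=3B/2\ge120$.

**Lemma 10.** *We have $N<Y$, $\ K-1<2\sqrt{rv}$, $\ N\le2w$ and $2K\le w$.*

*Proof.* By (7) and (13),
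$$N<B+s+1+2\sqrt{(s-1)B}\le B+s+2\sqrt{sB}<3B/2 .$$
Since $c\ge2d$, we also have $(K-1)^2=(x+d)^2<4rB+d^2\le4rv$.

Next, $u(r-d)\ge8$ in all the ranges (12). By (8),
$$2A-B>\frac{(r-d)A}{r+1}>4(s+1).$$
If $N>2w$, then $x>2A-B$. This gives $x(x+c+1)>4(s+1)A>4rB$, contradicting (7).

Finally, suppose that $2K>w$. Since $s\ge2d+1$, we get $x>A/2$, and then $x+c+1>B/2$. So (7) gives $A<16r$. But (8) and (13) give $A>20s(r+1)/(s+2)\ge16r$. ∎

### 7.2. The lower bound

Use (5) and $\Phi\ge\binom mr\binom{m'}s$. They give
$$\prod_i j_iN_i\ge\prod_{l=0}^{r-1}(m-l)(v-l)>(AB)^r .$$
Since $N_i<3B/2$, it follows that $\prod j_i>(2A/3)^r$. Every $j_i$ is at most $w$, so (5) shows that $\prod j_i$ divides $r!\,(d+1)_rH$. With (8), we obtain
$$H>\frac1{r!\,(d+1)_r}\Big(\frac{2(r+1)B}{3(s+2)}\Big)^r.\tag{14}$$

For $r=2$ we gain a further factor. By Lemma 8, $j_i\equiv N_i\pmod2$, and $12\Phi=m'j_1j_2N_1N_2$ with $m'$ odd. So some $N_i$ is even. As $B<N_i\le2w$, all its prime factors are at most $w$. Hence $j_1j_2N_i\mid12H$, and
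$$H>B^3/75\qquad(r=2).\tag{15}$$

### 7.3. The primes dividing $H$

**Lemma 11.** *The number $H$ is squarefree. Every prime $p\mid H$ has a power $p^{\alpha_p}\in(v,N]$ with $\alpha_p\ge2$.*

*Proof.* Let $q$ be the largest power of $p$ with $q\le w$, and put $Q=pq>w$. Let $k_0$ be the largest multiple of $q$ with $k_0\le w$. Then $k_0>w/2\ge K$. Let $v+y+1$ be the least multiple of $Q$ exceeding $v$.

By (6) and Kummer's theorem, adding $v$ and $k$ in base $p$ produces a carry for every $k\in[K,w]$. If $y\ge w$, then $k=k_0$ produces none. If $K\le y<w$, then $k=y$ produces none. So $y<K$.

Now $v+y+1\le N\le2w<2Q$, which shows that $Q\in(v,N]$. Finally $v+k_0<2Q$, so adding $v$ and $k_0$ produces only one carry. Hence $p^2\nmid\Phi$. ∎

Put $\alpha^*=50000$ if $r\le200$, and $\alpha^*=r^3$ otherwise.

**Lemma 12.** *With at most one exception, every odd prime $p\mid H$ has $\alpha_p\le\alpha^*$.*

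*Proof.* If $d\ge2$, then $h=2$ by (8) and (12), and Corollary 7 gives $v<L_s$. Hence $3^{\alpha_p}\le N<2\,s!\le s^s$, so $\alpha_p<s\log s<\alpha^*$.

Let $d=1$, and take $p_0$ from Lemma 9. Suppose that $p\ne p_0$ is odd and that $\alpha=\alpha_p>\alpha^*$. Both $p^\alpha$ and $p_0^{\alpha_{p_0}}$ lie in $(v,N]$, and $N<3v/2$. So
$$|\alpha\log p-\alpha_{p_0}\log p_0|<\frac{K-1}v<\sqrt{6r}\;p^{-\alpha/2},\qquad \frac{\alpha_{p_0}}{\log p}<\frac{\alpha+1}{\log2}.$$
The quantity $\alpha/l'+\alpha'/l$ in (L) is therefore less than $3\alpha$, and (L) gives
$$\alpha<\log(6r)+50.4\log(r+3)\,(\log\alpha+1.5)^2 .$$
This fails at $\alpha=\alpha^*$: the right side is below $41000$ for $r\le200$, and below $r^3$ for $r>200$. The right side divided by $\alpha$ is decreasing, so it fails for all larger $\alpha$ too. ∎

### 7.4. The upper bound

For a prime $\ell$, let $n_\ell$ be the number of odd $\ell$-th powers in $(v,N]$. Consecutive ones differ by more than $2\ell v^{1-1/\ell}$. Since $K-1<2\sqrt{rv}$ and $v>r^2$,
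$$n_2<1+\frac{\sqrt r}2,\qquad n_3<1+\frac{r^{1/6}}3,\qquad n_\ell\le1\quad(\ell\ge5).$$

Assign to each odd prime $p\mid H$ with $\alpha_p\le\alpha^*$ a prime $\ell\mid\alpha_p$. Then $p<Y^{1/\ell}$, and each $\ell$ is used at most $n_\ell$ times. An exceptional prime in Lemma 12 is less than $Y^{1/\alpha^*}$, and it can occur only if $\log_3Y>\alpha^*$.

Let $\sigma$ be the sum of $1/\ell$ over the odd primes $\ell\le\min(\alpha^*,\log_3Y)$, increased by $1/\alpha^*$ if $\log_3Y>\alpha^*$.

If $r>200$, then $\sigma<3\log r$. Allowing a factor for the prime 2, we get
$$H<2\,Y^{1/2+\sqrt r/4+r^{1/6}/9+3\log r}\qquad(r>200).\tag{16}$$

If $r\le200$, then $n_3\le1$, so $H\le2Y^{n_2/2+\sigma}$. The following table shows that $Y^{5/2-\sigma}>30000$.

| range of $Y$ | bound for $\sigma$ | lower bound for $Y^{5/2-\sigma}$ |
|---|---|---|
| $[120,3^5)$ | $1/3$ | $120^{13/6}>31000$ |
| $[3^5,3^7)$ | $8/15$ | $243^{59/30}>49000$ |
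| $[3^7,3^{29})$ | $1$ | $2187^{3/2}>100000$ |
| $[3^{29},\infty)$ | $2.15$, by (RS) | $3^{10}=59049$ |

Therefore
$$H<Y^{(n_2+5)/2}/15000\qquad(r\le200).\tag{17}$$

### 7.5. The contradiction

**The range $r\le4$.** Here $d=1$ and $n_2\le1$, so (17) gives $H<B^3/4444$. For $r=2,3,4$, the bounds (15) and (14) give respectively
$$H>\frac{B^3}{75},\qquad H>\frac{B^3}{1641},\qquad H>\frac{B^4}{56100}>\frac{B^3}{702}.$$
Each is a contradiction.

For $r\ge5$, the exponent of $Y$ in each upper bound used below is at most $r$. By (13), it is enough to show that the right side of (14) exceeds that upper bound at $B=2(s+1)(s+2)$. At this value $Y$ becomes $Y_0=3(s+1)(s+2)$, and the right side of (14) becomes
$$\Theta(r,d)=\frac{\big(\tfrac43(r+1)(s+1)\big)^r}{r!\;s(s-1)\cdots(s-r+1)} .$$
This decreases with $d$, and
$$\frac{\Theta(r+1,d)}{\Theta(r,d)}=\frac43\Big(1+\frac1{r+1}\Big)^{r+1}\Big(1+\frac1{s+1}\Big)^{r+1}.\tag{18}$$

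**The range $5\le r\le16$.** Here $n_2\le2$, so it suffices to prove $\Theta(r,d)>Y_0^{7/2}/15000$. Increasing $r$ by one multiplies the left side by more than 3, and the right side by at most $(9/7)^{7/2}<3$. Decreasing $d$ also preserves the inequality. By (12), three checks suffice.

| $(r,d)$ | $\Theta(r,d)$ | $Y_0^{7/2}/15000$ |
|---|---|---|
| $(5,1)$ | $>6300$ | $<4100$ |
| $(8,3)$ | $>6.8\cdot10^5$ | $<1.5\cdot10^5$ |
| $(10,7)$ | $>6.4\cdot10^6$ | $<2.4\cdot10^6$ |

**The range $r\ge17$.** For $d=7$ and $r\ge10$, the ratio (18) exceeds $\frac43\cdot2.6\cdot\exp(11/19)>\exp(1.8)$. Hence
$$\log\Theta(r,d)\ge\log\Theta(r,7)>1.8r-2.4 .$$
Put $\Lambda(r)=\log\big(3(r+8)(r+9)\big)\ge\log Y_0$. We have
$$\Big(3+\frac{\sqrt r}4\Big)\Lambda(r)<1.8r\quad(r\ge17),$$
$$\Big(\frac12+\frac{\sqrt r}4+\frac{r^{1/6}}9+3\log r\Big)\Lambda(r)<1.2r\quad(r\ge200).$$
Indeed, these hold at $r=17$ and $r=200$ respectively, and each factor on the left, divided by $\sqrt r$, is decreasing.

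So at $Y=Y_0$, the logarithm of the bound (17) is less than $1.8r-9.6$, and that of (16) is less than $1.2r+1$. In their respective ranges, both are less than $1.8r-2.4$.

All the ranges (12) are therefore impossible. This proves Theorem 2, and with it Theorem 1. ∎

## 8. Perfect codes in Odd graphs

The Odd graph $O_{k+1}$ has as vertices the $k$-subsets of $\{1,\dots,2k+1\}$, with disjoint sets adjacent. Its perfect codes were studied by Hammond and Smith [9]. The Fano plane is a 1-perfect code in $O_4$.

**Corollary 13.** *For $e\ge2$, no Odd graph has an $e$-perfect code with more than one word.*

*Proof.* Let $D$ be such a code. Put $n=2k+2$, $w=k+1$, $\delta=e+1$ and $r=\lfloor e/2\rfloor$. For a vertex $X$, let $X^+=X\cup\{n\}$, and let $X^-$ be the complement of $X^+$.

Vertices at Johnson distance $i$ have distance $\min(2i,\,2(k-i)+1)$ in $O_{k+1}$. For distinct codewords this gives $i\ge\delta$ and $w-i\ge\delta$. So $C=\{X^\pm:X\in D\}\subseteq J(n,w)$ has pairwise distances at least $\delta$.

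Fix a vertex $Z$. Send each vertex $X$ at distance at most $e$ from $Z$ to $X^+$ or $X^-$, according as that distance is even or odd. This is a bijection onto $\mathcal F_r(Z^+)$ if $e$ is even, and onto $\mathcal F_r(Z)$ if $e$ is odd. Therefore
$$|C|f_r=2\binom{2k+1}k=\binom nw .$$
The code $C$ equals its complement, so it is a Steiner system by Theorem 1. Hence $f_0\ge f_1$. But here $a=b=k-e>0$ and $\delta\ge3$, so (1) gives $f_1>f_0$, a contradiction. ∎

For odd $e$, this argument uses only Theorem 2.
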